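\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Cut}{\textsc{Exponentiate-and-Cut}}

\title{Lossless Pruning in Sublinear MPC:\\ Exact Shortest Paths in Minor-Free Graphs in Log-Diameter Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph exponentiation lets a massively parallel algorithm look $h$ hops ahead in $O(\log h)$ rounds, as long as the collected neighborhoods stay small. Recent algorithms for edge orientation keep them small by pruning, and they pay for the pruning in the approximation factor. We show that pruning can be made lossless in graphs that exclude a fixed minor.

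This gives the following results. For any constant $\delta\in(0,1)$, the algorithms are deterministic and use $O(n^\delta)$ local memory and $O(n^{1+\delta})$ global memory. They need no embedding or decomposition of the input.
\begin{itemize}
\item \textbf{Exact shortest paths.} In a weighted directed minor-free graph, we compute exact single-source distances in $O(\log D)$ rounds. Here $D$ is the number of hops that shortest paths need, and we require $D\le n^{\epsilon}$ for a constant $\epsilon>0$. This includes breadth-first search and directed reachability. To our knowledge, the best earlier bounds with comparable memory were $O(D)$ rounds and, for planar graphs, $\poly(\log n)$ rounds; $O(\log D)$ was known only for forests. For hop-bounded distances, our bound is optimal under the 1-vs-2 cycles conjecture.
\item \textbf{Five-coloring.} We $5$-list-color planar graphs in $O(\log\log n)$ rounds. Earlier $\poly(\log\log n)$-round algorithms use $O(\log\log n)$ colors.
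\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
In the Massively Parallel Computation (MPC) model~\cite{KSV10,GSZ11}, the input is spread over machines that each hold $S$ words. In one round, every machine computes on its own data and then sends and receives $O(S)$ words. We work in the sublinear regime, where $S=O(n^\delta)$ for an $n$-vertex graph and an arbitrarily small constant $\delta>0$. The combined memory of all machines is the global memory, and one wants it to be close to the input size.

Connectivity is well understood in this regime. A graph of diameter $D$ can be split into its components in $O(\log D+\log\log n)$ rounds with linear global memory, and in $O(\log D)$ rounds with slightly more~\cite{ASSWZ18,BDELM19,CC22}. Under the 1-vs-2 cycles conjecture, $\Omega(\log D)$ rounds are necessary~\cite{BDELM19,CC22}.

Exact distances are far less understood. Bellman--Ford takes $D$ rounds. Repeated min-plus squaring takes $O(\log D)$ rounds, but it needs at least quadratic memory. The connectivity algorithms do not help, because they contract large parts of the graph, and contraction destroys distances. The fast algorithms for general graphs therefore only approximate distances~\cite{DN19,DM24,CDMV26}.

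The gap persists on sparse graphs. For forests, $O(\log D)$ rounds suffice~\cite{BLMOU23,Gup23}. For planar graphs, one can simulate the PRAM algorithm of Klein and Subramanian~\cite{KS93}, which takes $\poly(\log n)$ rounds regardless of $D$. Faster planar algorithms assume that a drawing with coordinates is part of the input~\cite{HT23,CZ24}. We are not aware of any $O(\log D)$-round algorithm with subquadratic memory even for breadth-first search in an abstractly given planar graph. This raises the following question.
\begin{center}
\emph{Beyond forests, can exact distances be computed as fast as connected components?}
\end{center}
We answer it affirmatively for every class of graphs that excludes a fixed minor, throughout the range of $D$ in which $o(\log n)$ rounds are possible.

\subsection{Our results}
Table~\ref{tab:results} compares our bounds with earlier ones. For a weighted digraph with source $s$, the \emph{hop depth} $D$ is the least integer $D\ge2$ such that every vertex reachable from $s$ has a shortest path with at most $D$ arcs. With unit weights, it is essentially the depth of the BFS tree.

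\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Graphs or colors & Rounds & Global memory\\ \hline
\multicolumn{4}{|l|}{\textbf{Exact single-source shortest paths}}\\ \hline
Bellman--Ford & all graphs & $O(D)$ & $O(m+n)$\\
Min-plus squaring & all graphs & $O(\log D)$ & $O(n^3)$\\
\cite{KS93} & planar & $\poly(\log n)$ & $\tO(n)$\\
\cite{BLMOU23,Gup23} & undirected forests & $O(\log D)$ & $O(n)$\\
This paper & minor-free, $D\le n^\epsilon$ & $O(\log D)$ & $O(n^{1+\delta})$\\
This paper & minor-free, $D\le n^\epsilon$ & $O(\log D\cdot\log\log n)$ & $n\cdot D^{O(1)}$\\ \hline
\multicolumn{4}{|l|}{\textbf{Coloring planar graphs}}\\ \hline
\cite{HCD89} & $5$ colors & $\tO(\log n)$ & $O(n)$\\
\cite{MPS26} & $O(t+1)$ colors & $\log^{1/(t+2)}n\cdot\poly(\log\log n)$ & $\tO(n)$\\
\cite{GG25} & $O(\log\log n)$ colors & $\poly(\log\log n)$ & $\tO(n)$\\
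This paper & $5$ colors, from lists & $O(\log\log n)$ & $O(n^{1+\delta})$\\
This paper & $5$ colors, from lists & $O((\log\log n)^2)$ & $\tO(n)$\\ \hline
\end{tabular}
\caption{Round complexities with $O(n^\delta)$ local memory.}
\label{tab:results}
\end{table}

\begin{framed}
\noindent\textbf{Result 1.} Fix an excluded minor and $\delta\in(0,1)$. There is $\epsilon>0$ such that exact distances from a source, and a shortest-path tree, can be computed deterministically in $O(\log D)$ rounds whenever $D\le n^\epsilon$. The graph may be directed and may have negative weights, but no negative cycle. The algorithm need not know $D$.
\end{framed}

When $D=\poly(\log n)$, this is $O(\log\log n)$ rounds, an exponential improvement. The underlying algorithm computes $h$-hop distances in $O(\log h)$ rounds. Theorem~\ref{thm:lower} shows that this is conditionally optimal even on planar graphs.

The same method simulates peeling processes exactly, which yields a second result.

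\begin{framed}
\noindent\textbf{Result 2.} Every planar graph can be colored deterministically from arbitrary lists of size five in $O(\log\log n)$ rounds.
\end{framed}

Five is the smallest number of colors that a local method can reach, since four colors require $\Omega(n)$ rounds in the LOCAL model~\cite{ABBE19}.

\medskip\noindent\textbf{Remark on global memory.} Both results are endpoints of a tradeoff. With $O(nb)$ global memory, the round complexity is multiplied by $\log\log_b n$. We can take $b$ as small as $D^{O(1)}$ for shortest paths and $\poly(\log n)$ for coloring.

\subsection{An outline of our approach}
We build on the exponentiate-and-prune method. It was introduced by Ghaffari and Grunau~\cite{GG25} and turned into a general framework by Mitrovi\'c, Pan, and Sheu~\cite{MPS26}.

\subsubsection{Outline of \cite{GG25,MPS26}}
In these works, every vertex grows a tree-shaped view of its surroundings. Views are kept at a small root of the memory budget, so that exponentiation steps fit in memory. Afterwards, each node of a view discards its heaviest subtrees. A double count of paths shows that this makes almost all views small again, and the few remaining vertices are declared inactive.

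Pruning discards edges. In~\cite{MPS26}, $t$ pruning steps cost a factor $t+1$ in the approximation. For exact distances we cannot discard even one edge. Moreover, different views discard different edges, so what a machine holds is not a neighborhood in any one graph.

\subsubsection{A lossless exponentiate-and-prune algorithm}
We keep the alternation of exponentiating and cutting off heavy subtrees, and we change what pruning is charged to. A pruned vertex becomes a \emph{hub} and is removed from all views at once. The views then remain true balls in the graph $G-X$, where $X$ is the set of hubs. Hubs are handled later by recursion, so they cost nothing in accuracy. We only need $X$ to be polynomially smaller than $G$.

Suppose that exponentiation has produced balls of radius $\rho$ and size up to $B^2$, and that we want to return to size $B$. We choose few centers that hit all large balls, grow a BFS forest from them, and delete the vertices with large subtrees. A double count shows that few vertices are deleted. However, the balls may stay large, because paths can route around the deleted vertices.

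Our main observation is that in a minor-free graph, such rerouting can succeed only a constant number of times. The deleted vertices form a small number of connected \emph{trunks}. A vertex whose ball is still large after $q$ repetitions has short paths to $q$ different trunks. If many vertices did, we could contract their paths and the trunks into a dense minor. For this argument, the paths must avoid the trunks of later repetitions. We ensure this for almost all vertices by raising the threshold for a large subtree in each repetition.

\subsubsection{Application to shortest paths}
A walk with at most $h$ arcs splits at the hubs into pieces, each of which lies inside one ball. Hence we can find, for each pair of hubs and each number of arcs, the best hub-free walk between them. There may be more such walks than vertices in $G$. Nevertheless, if ties are broken consistently, their union has only $O(h^5|X|)$ vertices. This union is a subgraph of $G$, so it is again minor-free, and we recurse on it. After a constant number of levels the graph fits on one machine.

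\subsubsection{Application to five-coloring}
Postle~\cite{Pos19} showed that a constant fraction of the vertices of a planar graph lie in small subgraphs to which every coloring of the rest extends. We repeatedly peel off those subgraphs that avoid the hubs. This process communicates only inside $G-X$, so the balls simulate it exactly. It leaves $O(|X|)$ vertices, which we color recursively.

\subsection{Related work}
Holm and T\v{e}tek~\cite{HT23} gave constant-round algorithms for planar graphs that come with a drawing, using $n^{2/3+\Omega(1)}$ local memory. Chang and Zheng~\cite{CZ24} reduced the local memory to $n^\delta$ and obtained $(1+\epsilon)$-approximate distances. Both works cut the plane geometrically, which is not possible without coordinates. For general graphs, work-efficient PRAM algorithms compute exact distances in depth $n^{1/2+o(1)}$~\cite{CF23}; see~\cite{CDMV26,CQ26} for recent MPC work on shortest paths.

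That small hub sets \emph{exist} follows from separator theorems~\cite{AST90}. Our contribution is to find them in $O(\log r)$ rounds for radius $r$. Deriving a forbidden minor from repeated BFS trees is an idea of Klein, Plotkin, and Rao~\cite{KPR93}; see also~\cite{PRS94}. Lemma~\ref{lem:blocks} is a version of the closure lemma of Drange et al.~\cite{Dra16}. Small unions of shortest paths between terminals were studied in~\cite{KNZ14}. Budget boosting comes from~\cite{ASSWZ18,GG25}, and our lower bound adapts a reduction from~\cite{BDELM19}.

\subsection{Open problems}
Our algorithm does not cover $D>n^\epsilon$. There, $\Omega(\log n)$ rounds are conditionally necessary, and it would be interesting to match this with $n^{1+\delta}$ global memory. We also do not know whether $O(\log D)$ rounds are possible with $\tO(n)$ global memory. Finally, general graphs remain open. Graphs of arboricity two are just as hard, since subdividing every edge once yields such a graph.

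\section{Preliminaries}
Throughout, $n$ is the number of vertices of the original input, and each machine has $O(n^\delta)$ words of $O(\log n)$ bits. We write $N\le n$ for the number of vertices of the instance at hand. We assume that $n$ is sufficiently large, and we write $\lg$ for $\log_2$.

\subsection{Basic notation}
\begin{definition}[Minor-sparse graphs]
Let $d\ge1$ be an integer. A graph is \emph{$d$-minor-sparse} if each of its simple minors $M$ satisfies $|E(M)|\le d\,|V(M)|$. A digraph is $d$-minor-sparse if its underlying undirected graph is.
\end{definition}

Planar graphs are $3$-minor-sparse. By a theorem of Mader~\cite{Mad67}, for every graph $J$ there is a $d$ such that all $J$-minor-free graphs are $d$-minor-sparse. We treat $d$ and $\delta$ as constants and set
\[ q=2d,\qquad \kappa=6q+7. \]
Degrees, connectedness, and balls always refer to the underlying undirected simple graph. The ball $N_H^\rho(v)$ is the set of vertices within $\rho$ edges of $v$ in $H$.

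We use sparsity mainly in the following form.

\begin{observation}\label{obs:minor}
Let $A_1,\dots,A_a,Q_1,\dots,Q_p$ be pairwise disjoint connected vertex sets in a $d$-minor-sparse graph. Suppose that each $Q_i$ is adjacent to at least $q$ of the sets that precede it in this list. Then $p\le a$.
\end{observation}
\begin{proof}
Contracting the sets gives a simple minor with $a+p$ vertices and at least $2dp$ edges. Hence $2dp\le d(a+p)$.
\end{proof}

\subsection{MPC primitives}
Sorting and prefix sums take $O(1)$ deterministic rounds with linear global memory~\cite{GSZ11}. So does the following \emph{lookup} operation~\cite{ASSWZ18}. Each vertex keeps a record on one machine and requests the records of some other vertices, with a total size of $O(n^{\delta/2})$ words per vertex. The global memory needed is linear in the total size of the records and the replies.

We also need deterministic hitting sets. The next lemma is standard; see~\cite{CC22,FGG22}.

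\begin{lemma}\label{lem:hit}
Let $k$ be a power of two with $k^2\le n^{\delta/2}$. Given at most $N$ sets of size $k^2$ over a universe of at most $N$ vertices, one can find a set of size at most $2N/k$ that meets all of them. This takes $O(1)$ deterministic rounds and $O(Nk^2)$ global memory.
\end{lemma}
\begin{proof}
Sample vertices pairwise independently with probability $1/k$, using a seed of $O(\log n)$ bits. Then add one element of every set that was missed. By Chebyshev's inequality, a set is missed with probability at most $1/k$. So the number of sampled vertices plus the number of missed sets has expectation at most $2N/k$.

Each term of this count depends only on the seed and on data held by one machine. We fix the seed in $O(1)$ blocks of $\lfloor(\delta/2)\lg n\rfloor$ bits. For every value of the next block, each machine computes the conditional expectation of its terms. These numbers are added along a tree of fan-in $n^{\delta/2}$ and constant depth, and we keep the value with the smallest sum.
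\end{proof}

\subsection{Budget boosting}
Both applications shrink the instance repeatedly. The following lemma chooses the parameters.

\begin{lemma}\label{lem:boost}
Consider a problem whose instances with at most $n^{\delta/2}$ vertices can be solved on one machine, and let $\tau_0\ge2^{8\kappa}$. Suppose that for every power of two $\tau\in[\tau_0,n^{\delta/(2\kappa)}]$ there is a procedure that
\begin{enumerate}
\item reduces an instance with $N>n^{\delta/2}$ vertices to one with at most $N/\sqrt\tau$ vertices, and
\item turns a solution of the smaller instance into a solution of the larger one,
\end{enumerate}
using $R\ge1$ rounds and $O(N\tau^\kappa)$ global memory in total. Then, for every $b\in[(2\tau_0)^\kappa,n^{\delta/2}]$, the problem can be solved in $O(R\log\log_b n)$ rounds with $O(nb)$ global memory.
\end{lemma}
\begin{proof}
Level $i$ of the recursion has $N_i$ vertices and uses $\tau=2^{a_i}$, where
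\[
a_0=\Big\lfloor\frac{\lg b}{\kappa}\Big\rfloor,\qquad
a^*=\Big\lfloor\frac{\delta\lg n}{2\kappa}\Big\rfloor,\qquad
a_{i+1}=\min\Big\{a^*,\Big\lfloor\Big(1+\frac1{4\kappa}\Big)a_i\Big\rfloor\Big\}.
\]
We have $N_02^{\kappa a_0}\le nb$ and $N_{i+1}2^{\kappa a_{i+1}}\le N_i2^{\kappa a_i}\cdot2^{-a_i/4}$. So the memory of all levels together is a geometric sum bounded by $O(nb)$.

Since $a_i\ge8\kappa$, the exponent grows by a factor of at least $1+1/(8\kappa)$ per level until it equals $a^*$. This takes $O(\log\log_b n)$ levels. From then on, each level shrinks the instance by a factor $n^{\Omega(1)}$, so $O(1)$ further levels suffice.
\end{proof}

\section{The exponentiate-and-cut meta algorithm}
\subsection{Algorithm overview}
Algorithm~\ref{alg:cut} takes a radius $r$ and a parameter $\tau$, and sets the budget to $B=\tau^{2q+2}$. It maintains an induced subgraph $H$ of $G$. Each iteration of the outer loop is a \emph{phase}, and it doubles the radius $\rho$. During a phase, a vertex $v$ of $H$ is \emph{crowded} if $|N_H^\rho(v)|\ge B$ in the current graph $H$.

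\begin{algorithm}[h]
\caption{\Cut}\label{alg:cut}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a $d$-minor-sparse graph $G$ on $N$ vertices, a radius $r\ge2$, a power of two $\tau\ge2$
\Statex \textbf{Output:} a set $X$ of hubs
\State $B\gets\tau^{2q+2}$
\State $H\gets G$ minus all vertices of degree at least $B-1$\label{line:init}
\For{$\rho=2,4,8,\dots,2^{\lceil\lg r\rceil}$}
  \State \textbf{Exponentiation step:} each $v\in V(H)$ collects $N_H^\rho(v)=\bigcup_{u\in N_H^{\rho/2}(v)}N_H^{\rho/2}(u)$
  \State \textbf{Pruning step:}
  \For{$i=1,\dots,q$}
    \State $C_i\gets$ at most $2N/\tau^{q+1}$ vertices of $H$ that meet $N_H^\rho(v)$ for every crowded $v$\label{line:centers}
    \State $F_i\gets$ a BFS forest of $H$ with root set $C_i$, truncated at depth $\rho$
    \State $Z_i\gets C_i\cup\{x: \text{the subtree of $x$ in $F_i$ has at least $\tau^i$ vertices}\}$
    \State $H\gets H-Z_i$
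  \EndFor
  \State $W\gets$ the vertices that are still crowded
  \State $H\gets H-W$\label{line:last}
\EndFor
\State \Return $X=V(G)\setminus V(H)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:meta}
Let $G$ be a $d$-minor-sparse graph on $N$ vertices, let $r\ge2$, and let $\tau\ge2$ be a power of two with $\tau^\kappa\le n^{\delta/2}$. The set $X$ returned by \Cut{} satisfies the following.
\begin{itemize}
\item[(P1)] Every $v\notin X$ has $\deg_G(v)<B$ and $|N^r_{G-X}(v)|<B$.
\item[(P2)] $|X|\le33q^2rN/\tau$.
\end{itemize}
The algorithm is deterministic and takes $O(\log r)$ rounds with $O(NB^3)$ global memory. At the end, for each $v\notin X$, one machine holds $N^r_{G-X}(v)$ and all edges of $G$ incident to this ball.
\end{theorem}

We call the data held for $v$ its \emph{view}. By (P1), a view has fewer than $B^2$ edges.

\subsection{Proof of Theorem~\ref{thm:meta}}
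We bound the ball sizes first, then the number of hubs, and finally the resources.

\subsubsection{Bounds on the ball sizes}
\begin{lemma}\label{lem:balls}
At the start of the phase with radius $\rho$, all balls of radius $\rho/2$ in $H$ have fewer than $B$ vertices. At its end, the same holds for radius $\rho$.
\end{lemma}
\begin{proof}
Deleting vertices can only shrink balls. After line~\ref{line:init}, every ball of radius $1$ has fewer than $B$ vertices. Line~\ref{line:last} deletes every vertex whose ball of radius $\rho$ still has at least $B$ vertices. The claim follows by induction on the phases.
\end{proof}

\subsubsection{Bounds on the number of hubs}
Fix a phase with radius $\rho$. The sets $Z_1,\dots,Z_q$ are pairwise disjoint, because each is deleted before the next is chosen.

\begin{lemma}\label{lem:Z}
For each $i$, we have $|Z_i|\le2\rho N/\tau^i$.
\end{lemma}
\begin{proof}
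The forest $F_i$ has depth at most $\rho$, so each vertex lies in the subtrees of at most $\rho$ non-root vertices. Hence at most $\rho N/\tau^i$ non-root vertices have a subtree of size at least $\tau^i$. In addition, $|C_i|\le2N/\tau^{q+1}\le N/\tau^i$.
\end{proof}

\begin{definition}[Trunks and tails]
A \emph{trunk} of iteration $i$ is the intersection of $Z_i$ with one tree of $F_i$. For $v\in V(F_i)\setminus Z_i$, the \emph{tail} $P_i(v)$ is the vertex set of the path in $F_i$ that starts at $v$, goes towards the root, and stops just before its first vertex in $Z_i$.
\end{definition}

The set $Z_i$ contains the roots and is closed under taking parents. So each trunk is connected, and there are $|C_i|$ trunks in iteration $i$.

\begin{lemma}\label{lem:tails}
For each $i$, the following hold.
\begin{enumerate}
\item For every $v\in W$, the tail $P_i(v)$ is defined. It has at most $\rho$ vertices, avoids $Z_1,\dots,Z_i$, and is adjacent to a trunk of iteration $i$.
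\item Every vertex lies on fewer than $\tau^i$ tails of iteration $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Balls only shrink, so a vertex $v\in W$ was crowded in iteration $i$. It was therefore within distance $\rho$ of $C_i$ and belongs to $F_i$. It is not in $Z_i$, since it was not deleted. The sets $Z_1,\dots,Z_{i-1}$ were removed before $F_i$ was built. The rest of the first item follows from the definition of a tail.

If $x\in P_i(v)$, then $v$ is in the subtree of $x$ and $x\notin Z_i$. This subtree has fewer than $\tau^i$ vertices, which gives the second item.
\end{proof}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:W}
$|W|\le(4q+4q^2)\rho N/\tau$.
\end{lemma}
\begin{proof}
Call $v\in W$ \emph{blocked} if $P_i(v)$ meets $Z_j$ for some $i<j$, and \emph{free} otherwise.

By Lemma~\ref{lem:tails}, a vertex of $Z_j$ lies on at most $\sum_{i<j}\tau^i\le2\tau^{j-1}$ tails of earlier iterations. By Lemma~\ref{lem:Z}, the number of blocked vertices is thus at most
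\[ \sum_{j=1}^q2\tau^{j-1}\cdot\frac{2\rho N}{\tau^j}=\frac{4q\rho N}{\tau}. \]

Let $f$ be the number of free vertices. For a free vertex $v$, let $Q(v)=\bigcup_{i=1}^qP_i(v)$. This set is connected, because all of its tails contain $v$, and it has at most $q\rho$ vertices. It is disjoint from all trunks, and it is adjacent to $q$ distinct trunks, one from each iteration.

Every vertex lies in at most $\sum_{i\le q}\tau^i\le2\tau^q$ of the sets $Q(v)$. So each $Q(v)$ meets at most $2q\rho\tau^q$ of them, counting itself. A greedy choice therefore yields $p\ge f/(2q\rho\tau^q)$ pairwise disjoint sets $Q(v)$.

Apply Observation~\ref{obs:minor} to the trunks followed by these $p$ sets. It shows that $p$ is at most the number of trunks, which is at most $2qN/\tau^{q+1}$. Hence
\[ f\le2q\rho\tau^q\cdot\frac{2qN}{\tau^{q+1}}=\frac{4q^2\rho N}{\tau}.\qedhere \]
\end{proof}

\subsubsection{Space and round complexities}
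\begin{lemma}\label{lem:impl}
Each phase can be implemented in $O(1)$ rounds with $O(B^3)$ words per vertex.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:balls}, a vertex $v$ obtains $N_H^\rho(v)$ by looking up fewer than $B$ lists of size less than $B$. It then looks up the adjacency lists in $G$ of the fewer than $B^2$ vertices of this ball. Each has length less than $B$ by line~\ref{line:init}. From now on, whenever vertices are deleted, one lookup tells $v$ which members of its ball are gone, and $v$ recomputes its ball locally. In particular, $v$ knows whether it is crowded.

For line~\ref{line:centers}, each crowded vertex selects $B$ vertices of its ball, and we apply Lemma~\ref{lem:hit} with $k=\tau^{q+1}$. Each vertex then looks up which members of its ball are in $C_i$. If there are any, and it is not in $C_i$ itself, it takes as its parent the next vertex on a shortest path to a nearest one. The parent is closer to $C_i$ by exactly one, so these choices form the forest $F_i$.

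The subtree of $v$ has depth at most $\rho$ and hence lies inside the ball of $v$. So $v$ finds the size of its subtree by looking up the parents of the members of its ball. Each of the $q=O(1)$ iterations thus takes $O(1)$ rounds.
\end{proof}

\subsubsection{Summary}
\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Property (P1) follows from line~\ref{line:init} and Lemma~\ref{lem:balls}.

For (P2), line~\ref{line:init} deletes at most $2dN/(B-1)\le qN/\tau$ vertices. By Lemmas~\ref{lem:Z} and~\ref{lem:W}, the phase with radius $\rho$ deletes at most $4(1+q+q^2)\rho N/\tau\le8q^2\rho N/\tau$ vertices. The radii of all phases sum to less than $4r$, so $|X|\le(q+32q^2r)N/\tau\le33q^2rN/\tau$.

There are $\lceil\lg r\rceil$ phases, and $B^3\le\tau^\kappa\le n^{\delta/2}$. Lemma~\ref{lem:impl} now gives the resource bounds and the views.
\end{proof}

\section{Shortest paths}
Let $G$ be a $d$-minor-sparse digraph with a source $s$ and integer arc weights of $O(\log n)$ bits, possibly negative. We keep only the lightest of any parallel arcs and assume that there are no loops. Let $\omega_j^G(u,v)$ be the minimum weight of a walk from $u$ to $v$ with exactly $j$ arcs, or $\infty$ if there is none. The \emph{$h$-hop distance} is $\dist_h(u,v)=\min_{0\le j\le h}\omega^G_j(u,v)$.

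Fix $h\ge2$. To make the recursion work, we compute for each vertex $v$ its whole \emph{profile} $\big(\omega^G_j(s,v)\big)_{0\le j\le h}$.

\subsection{Canonical walks}
Fix a vertex set $X$ that contains $s$.

\begin{definition}[Canonical walk]
Let $u,v\in V(G)$ and $j\ge1$. Among all walks from $u$ to $v$ with exactly $j$ arcs and no interior vertex in $X$, the \emph{canonical $(u,v,j)$-walk} is the one of minimum weight. Ties are broken lexicographically by the sequence of vertex identifiers.
\end{definition}

\begin{observation}\label{obs:sub}
Every contiguous subwalk of a canonical walk is the canonical walk for its own endpoints and number of arcs.
\end{observation}
\begin{proof}
Otherwise, substitute the canonical walk for the subwalk. The result has the same endpoints and number of arcs, and its interior avoids $X$. It is either lighter, or equally heavy and lexicographically smaller, a contradiction.
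\end{proof}

Let $U$ consist of $X$ and the vertices of all canonical $(x,y,j)$-walks with $x,y\in X$ and $j\le h$. The \emph{reduced graph} is $G'=G[U]$. As a subgraph of $G$, it is $d$-minor-sparse.

\begin{lemma}\label{lem:preserve}
For all $x,y\in X$ and $j\le h$, we have $\omega_j^{G'}(x,y)=\omega_j^G(x,y)$.
\end{lemma}
\begin{proof}
Split an optimal walk in $G$ at every visit to $X$. Replace each piece by the canonical walk with the same endpoints and number of arcs. The new walk lies in $G'$, has $j$ arcs, and is no heavier. The reverse inequality holds because $G'$ is a subgraph of $G$.
\end{proof}

\subsection{The size of the reduced graph}
We bound $|U|$ with the help of an auxiliary family of vertex sets. The algorithm never computes this family.

Consider a family of pairwise disjoint connected vertex sets, which we call \emph{blocks}. A vertex outside all blocks \emph{sees} a block $Y$ if it is the start of an undirected path that has at most $h$ vertices, avoids all blocks, and ends at a neighbor of $Y$.

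\begin{lemma}[cf.\ \cite{Dra16}]\label{lem:blocks}
There is a family of at most $2|X|$ blocks, each of size at most $qh$, that covers $X$ and in which every vertex outside the blocks sees fewer than $q$ blocks.
\end{lemma}
\begin{proof}
Start with one singleton block for each vertex of $X$. As long as some vertex sees $q$ blocks, add the union of $q$ witnessing paths as a new block. The new block is connected, has at most $qh$ vertices, and is adjacent to $q$ earlier blocks. By Observation~\ref{obs:minor}, at most $|X|$ blocks are added.
\end{proof}

Fix such a family. Two distinct blocks are \emph{linked} if they are joined by an undirected path with fewer than $h$ interior vertices, all outside the blocks.

\begin{lemma}\label{lem:linked}
There are at most $q^3h|X|$ unordered linked pairs.
\end{lemma}
\begin{proof}
Choose one joining path for each linked pair. An interior vertex of such a path sees both blocks of the pair. Since it sees fewer than $q$ blocks, it lies on fewer than $q^2$ chosen paths. So a greedy choice keeps at least a $1/(q^2h)$ fraction of the paths and makes their interiors pairwise disjoint.

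Contract each block to a vertex and each kept path to an edge. This gives a simple minor with at most $2|X|$ vertices. Hence at most $2d|X|=q|X|$ paths were kept.
\end{proof}

\begin{lemma}\label{lem:U}
$|U|\le4q^5h^5|X|$.
\end{lemma}
\begin{proof}
The blocks contain at most $2qh|X|$ vertices. Let $v\in U$ be outside the blocks. Then $v$ lies on a canonical walk with at most $h$ arcs whose endpoints are in $X$, and hence in blocks. Starting from an occurrence of $v$, follow this walk backwards to the nearest block vertex $a$ and forwards to the nearest block vertex $a'$. By Observation~\ref{obs:sub}, the subwalk from $a$ to $a'$ is the canonical $(a,a',j)$-walk for some $j\le h$. The blocks of $a$ and $a'$ are equal or linked.

By Lemma~\ref{lem:linked}, there are at most $2q^3h|X|+2|X|\le3q^3h|X|$ ordered pairs of equal or linked blocks. Each pair allows at most $(qh)^2\cdot h$ triples $(a,a',j)$. Each triple determines one walk, which has fewer than $h$ interior vertices. In total,
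\[ |U|\le2qh|X|+3q^5h^5|X|\le4q^5h^5|X|.\qedhere \]
\end{proof}

\subsection{The algorithm}
Algorithm~\ref{alg:sssp} describes one level of the recursion.

\begin{algorithm}[h]
\caption{One level of the shortest-path algorithm}\label{alg:sssp}
\begin{algorithmic}[1]
\Statex \textbf{Input:} digraph $G$, source $s$, hop bound $h$, parameter $\tau$
\Statex \textbf{Output:} the profile of every vertex
\State $X\gets\Cut(G,h,\tau)\cup\{s\}$
\State compute the set $U$\label{line:U}
\State recursively compute the profiles in $G[U]$, and keep those of the vertices in $X$\label{line:rec}
\State each $v\notin X$ computes its profile from its view and the profiles of the hubs in that view\label{line:lift}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:level}
Let $\tau\le N$ be a power of two with $\tau\ge(136q^7h^6)^2$ and $\tau^\kappa\le n^{\delta/2}$. Then Algorithm~\ref{alg:sssp} is correct, and $|U|\le N/\sqrt\tau$. Apart from the recursive call, it takes $O(\log h)$ rounds and $O(N\tau^\kappa)$ global memory.
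\end{lemma}
\begin{proof}
Adding $s$ to $X$ only shrinks the balls, so each view can be updated locally. By (P2) and $N\ge\tau$, we have $|X|\le34q^2hN/\tau$. Lemma~\ref{lem:U} then gives $|U|\le136q^7h^6N/\tau\le N/\sqrt\tau$.

\emph{Line~\ref{line:U}.} Walks with one arc add no vertices to $U$. Consider a walk between hubs that has $2\le j\le h$ arcs, no interior hub, and second vertex $v$. Its interior lies in $N^h_{G-X}(v)$, so the whole walk is contained in the view of $v$.

For every triple $(x,y,j)$, the machine of $v$ uses dynamic programming to find the best such walk from $x$ to $y$ with second vertex $v$, breaking ties lexicographically. If one exists, it emits the tuple $(x,y,j,\text{weight},v)$. There are fewer than $B$ choices for $x$ and fewer than $B^2$ for $y$. So $v$ emits at most $B^3h\le\tau^\kappa$ tuples.

We sort all tuples. For each $(x,y,j)$, the smallest tuple identifies the canonical walk, because lexicographic comparison of two walks from $x$ starts with their second vertices. The machine that emitted this tuple marks the vertices of the walk. The marked vertices, together with $X$, form $U$.

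\emph{Lines~\ref{line:rec} and~\ref{line:lift}.} By Lemma~\ref{lem:preserve}, the profiles of the hubs are correct for $G$. Let $v\notin X$. Every walk from $s$ to $v$ has a last visit to $X$, because $s\in X$. Therefore
\[ \omega_j^G(s,v)=\min_{x\in X,\ 1\le i\le j}\big(\omega^G_{j-i}(s,x)+\mu_i(x,v)\big), \]
where $\mu_i(x,v)$ is the weight of the canonical $(x,v,i)$-walk, or $\infty$ if it does not exist. For $i\le h$, every candidate for this walk is contained in the view of $v$. So $v$ computes all values $\mu_i(x,v)$ locally and looks up the profiles of fewer than $B^2$ hubs. This needs $O(B^2h)$ words.

All steps other than \Cut{} take $O(1)$ rounds.
\end{proof}

\begin{theorem}\label{thm:sssp}
For all constants $d$ and $\delta$, there is a constant $K$ with the following property. Let $h\ge2$ and $h^K\le b\le n^{\delta/2}$. In a weighted $d$-minor-sparse digraph, the profiles, and hence $\dist_h(s,v)$ for all $v$, can be computed deterministically in $O(\log h\cdot\log\log_b n)$ rounds. The algorithm uses $O(n^\delta)$ local memory and $O(nb)$ global memory.
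\end{theorem}
\begin{proof}
Let $\tau_0=\max\{2^{8\kappa},(136q^7h^6)^2\}$. Since $h\ge2$, there is a constant $K$, independent of $h$, with $(2\tau_0)^\kappa\le h^K$. An instance with at most $n^{\delta/2}$ vertices fits on one machine together with its profiles, and Bellman--Ford solves it there. Lemma~\ref{lem:level} provides the procedure required by Lemma~\ref{lem:boost}, with $R=O(\log h)$.
\end{proof}

We can now prove Result 1.

\begin{corollary}\label{cor:sssp}
Let $\epsilon=\delta/(4K)$. Suppose that $G$ has no negative cycle and has hop depth $D\le n^\epsilon$. Without knowing $D$, one can deterministically compute exact distances from $s$ and a shortest-path tree in $O(\log D)$ rounds with $O(n^{1+\delta})$ global memory. Alternatively, $O(\log D\cdot\log\log n)$ rounds and $n\cdot D^{O(1)}$ global memory suffice.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sssp} for $h=2,4,16,\dots$, squaring $h$ each time. Use $b=n^{\delta/2}$ for the first bound and $b=h^K$ for the second. After each run, test in $O(1)$ rounds whether
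\[ \dist_h(s,v)\le\dist_h(s,u)+w(u,v)\quad\text{for every arc }(u,v). \]
If so, induction along a shortest path shows that $\dist_h(s,v)$ is at most the true distance. It is never smaller, so the values are exact and we stop.

The test succeeds once $h\ge D$. Hence all runs have $h\le D^2\le n^{\delta/(2K)}$, and the values of $\log h$ sum to $O(\log D)$.

For the tree, let $j(v)$ be the smallest number of arcs on a shortest path to $v$, which the profile of $v$ reveals. Each reachable $v\ne s$ picks an in-neighbor $u$ with $j(u)=j(v)-1$ and $\dist_h(s,u)+w(u,v)=\dist_h(s,v)$. The predecessor of $v$ on such a shortest path qualifies. Since $j$ decreases along the chosen arcs, they form a tree.
\end{proof}

\subsection{A matching conditional lower bound}
The 1-vs-2 cycles conjecture concerns randomized algorithms with $O(n^\delta)$ local memory and polynomial global memory. It asserts that they cannot distinguish one cycle of length $n$ from two cycles of length $n/2$ in $o(\log n)$ rounds; see~\cite{CC22}.

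\begin{theorem}\label{thm:lower}
Let $h=h(n)\le n^{\delta/2}$ tend to infinity. Under the conjecture, no such algorithm computes $\dist_h(s,\cdot)$ in weighted planar graphs in $o(\log h)$ rounds with high probability.
\end{theorem}
\begin{proof}
Suppose that $T$ rounds suffice. We are given one or two cycles, with vertex identifiers in $[1,n]$. Make each vertex a center with probability $p=h^{-1/2}$. Give every cycle edge weight $n+1$ in both directions. Add a source $s$ with an arc to each center, whose weight is the identifier of that center. The resulting graph is planar.

If $\dist_h(s,v)$ is finite, its residue modulo $n+1$ names the center nearest to $v$, with ties broken by identifier. The vertices that name the same center form a connected part of a cycle, and we contract them. On a cycle with at least $h$ vertices, a vertex has infinite $h$-hop distance with probability at most $(1-p)^h\le p$. So if there were $N$ vertices, at most $2pN+2h$ remain in expectation.

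For large $h$ we have $2p\le h^{-1/4}\le1/2$. We repeat the step $\lceil4\lg n/\lg h\rceil$ times, padding the input with isolated vertices. The expected number of remaining vertices is then at most $4h+1$. By Markov's inequality, they fit on one machine with probability $1-O(n^{-\delta/2})$, and that machine counts the components. The total is $O(T\log n/\log h)$ rounds, which is $o(\log n)$ if $T=o(\log h)$.
\end{proof}

\section{Five-coloring}
In this section, $G$ is planar, so $d=3$, and every vertex has a list of five colors.

\subsection{Base algorithm}
\begin{definition}[Deletable pocket]
A \emph{$C$-pocket} of $G$ is a connected set $P$ of at most $C$ vertices, each of degree at most $C$ in $G$. It is \emph{deletable} if $G[P]$ can be properly colored from any lists in which each $v\in P$ has at least $5-|N_G(v)\setminus P|$ colors.
\end{definition}

We use the following structural theorem, on which Postle's $O(\log n)$-round LOCAL algorithm is based.

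\begin{theorem}[Postle~\cite{Pos19}]\label{thm:postle}
There is an integer $C\ge2$ such that in every planar graph $G$, at least $|V(G)|/C$ vertices lie in a deletable $C$-pocket.
\end{theorem}

Fix a set $X\subseteq V(G)$, and let $L=\lceil2C\ln n\rceil+1$ and $G_1=G$. For $i=1,\dots,L$, let $\mathcal P_i$ be the family of all deletable $C$-pockets of $G_i$ that avoid $X$. Let $G_{i+1}$ be obtained from $G_i$ by removing the vertices of all these pockets.

\begin{lemma}\label{lem:peel}
$|V(G_{L+1})|\le2C^{C+1}|X|$.
\end{lemma}
\begin{proof}
Suppose that a pocket of $G_i$ contains $x\in X$. Each of its vertices is reached from $x$ by a path of at most $C$ vertices, all of degree at most $C$ in $G_i$. For a fixed $x$, at most $C^C$ vertices can be reached in this way. By Theorem~\ref{thm:postle}, step $i$ therefore removes at least $|V(G_i)|/C-C^C|X|$ vertices.

While $|V(G_i)|>2C^{C+1}|X|$, this is at least a $1/(2C)$ fraction of $G_i$. That cannot continue for all $L$ steps and still leave a vertex, because $n(1-1/(2C))^L<1$.
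\end{proof}

\begin{lemma}\label{lem:extend}
There is a deterministic LOCAL algorithm on the network $G-X$ that runs in $O(\log^2n)$ rounds, determines $G_{L+1}$, and extends any given list coloring of $G_{L+1}$ to $G$. Each vertex needs to know its list and its neighbors in $X$. For the extension, it also needs the given colors of these neighbors and its own color, if it has one.
\end{lemma}
\begin{proof}
Vertices of $X$ are never removed, so a vertex outside $X$ can keep track of its degree in $G_i$. Each pocket of $\mathcal P_i$ is a connected subset of $G-X$ of constant size. So the family $\mathcal P_i$ is found in $O(1)$ rounds per step.

For the extension, go through $i=L,\dots,1$ and assume that exactly the vertices of $G_{i+1}$ are colored. Two pockets of $\mathcal P_i$ \emph{conflict} if they intersect or are adjacent. The conflict graph has constant degree, and a round on it can be simulated in $O(1)$ rounds on $G-X$. Linial's algorithm~\cite{Lin92} splits $\mathcal P_i$ into $O(1)$ conflict-free classes in $O(\log^*n)$ rounds.

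Process these classes one after another. Each pocket $P$ of the current class first erases any colors on its own vertices. Each $v\in P$ then removes from its list the colors of its neighbors outside $P$. All colored vertices belong to $G_i$, so at least $5-|N_{G_i}(v)\setminus P|$ colors remain. Since $P$ is deletable in $G_i$, it can be colored from these lists.

The partial coloring stays proper, and a colored vertex is never left uncolored. After the last class, all of $G_i$ is colored. The total number of rounds is $O(L\log^*n)=O(\log^2n)$.
\end{proof}

\subsection{The algorithm}
\begin{theorem}\label{thm:color}
There is a constant $K'$ such that, for every $b$ with $\lg^{K'}n\le b\le n^{\delta/2}$, a planar graph can be colored deterministically from lists of size five in $O(\log\log n\cdot\log\log_b n)$ rounds. The algorithm uses $O(n^\delta)$ local memory and $O(nb)$ global memory.
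\end{theorem}
\begin{proof}
Let $r=O(\log^2n)$ be the running time in Lemma~\ref{lem:extend}, and let
\[ \tau_0=\max\{2^{8\kappa},(66\,C^{C+1}q^2r)^2\}. \]
Choose $K'$ so that $(2\tau_0)^\kappa\le\lg^{K'}n$. We describe one level of the recursion for a parameter $\tau\ge\tau_0$.

Compute $X=\Cut(G,r,\tau)$ in $O(\log\log n)$ rounds. The output of an $r$-round LOCAL algorithm on $G-X$ at a vertex depends only on that vertex's ball of radius $r$ and the inputs in it. So, after looking up the lists in its view, each vertex outside $X$ decides locally whether it belongs to $G_{L+1}$. By Lemma~\ref{lem:peel} and (P2),
\[ |V(G_{L+1})|\le66\,C^{C+1}q^2rN/\tau\le N/\sqrt\tau. \]

We color the planar graph $G_{L+1}$ recursively. Each vertex then looks up the colors assigned in its view and simulates the extension from Lemma~\ref{lem:extend} locally. An instance that fits on one machine is colored there by Thomassen's constructive proof that planar graphs are $5$-choosable~\cite{Tho94}. Lemma~\ref{lem:boost} with $R=O(\log\log n)$ completes the proof.
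\end{proof}

Taking $b=n^{\delta/2}$ gives Result 2. Taking $b=\lg^{K'}n$ gives $O((\log\log n)^2)$ rounds with $\tO(n)$ global memory.

\end{document}
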